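\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\DeclareMathOperator{\Fn}{Fn}
\newcommand{\rest}{{\restriction}}
\newcommand{\Nstar}{\mathbb N^*}

\title{Dense chains at asymmetric tie-points of $\mathbb N^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tie-points, ultrafilters, cardinal invariants, matrix iterations}
\subjclass{54D80, 03E17, 03E35}

\begin{document}

\begin{abstract}
A regular closed subset of $\Nstar$ is almost clopen if it has exactly one
boundary point. It is simple of type $\kappa$ if its interior is the union
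of a strictly increasing $\kappa$-chain of clopen sets. Let $\kappa$ and
$\lambda$ be any two uncountable regular cardinals. We give a ccc forcing
that adds a simple almost clopen set of type $\kappa$ whose complementary
almost clopen set is the closure of the union of a strictly increasing
$\lambda$-chain of clopen sets, and contains a free $\lambda$-sequence
converging to the common boundary point. This strengthens a theorem of Dow
and Shelah and removes its hypotheses $\kappa<\lambda$ and
$\mathfrak c\le\lambda$. A variant of the forcing gives a simple almost
clopen set of type $\kappa$ together with
$\{\mathfrak b,\mathfrak d\}=\{\kappa,\lambda\}$. These results answer two
questions of Dow and Shelah.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the definitions and the results that lead to our questions.
We identify $\mathbb N$ with $\omega$. The points of $\Nstar$ are the free
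ultrafilters, and $a^*$ is the clopen set of those that contain $a$.

A point $x$ is a \emph{tie-point} of $\Nstar$ if $\Nstar$ is the union of
two closed sets that meet only in $x$ and both accumulate at $x$
\cite{DS08}. By work of Fine and Gillman \cite{FG}, every point of
character $\aleph_1$ is a tie-point, while under PFA there are none.
Veli\v ckovi\'c \cite{Vel} used a tie-point to obtain a non-trivial
autohomeomorphism of $\Nstar$ in a model of Martin's Axiom. The
introduction of \cite{DS} surveys these and other applications. That paper
compares the two sides of a tie-point by means of the following notions.

\begin{definition}[\cite{DS}]
A set $A\subset\Nstar$ is \emph{almost clopen} if it is the closure of an
open set and has exactly one boundary point, denoted $x_A$. Its
\emph{almost clopen complement} is $\{x_A\}\cup(\Nstar\setminus A)$. For a
regular cardinal $\kappa$, such a set $A$ is \emph{simple of type $\kappa$}
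if the ideal $\mathcal I_A=\{a\subset\omega: a^*\subset A\}$ has a
$\subset^*$-cofinal, strictly $\subset^*$-increasing chain of length
$\kappa$.
\end{definition}

A family $\mathcal C$ of infinite subsets of $\omega$ \emph{converges} to
$x\in\Nstar$ if, for every $U\in x$, fewer than $|\mathcal C|$ of its
members fail to be almost contained in $U$. If $\{a_\alpha:\alpha<\kappa\}$
witnesses that $A$ is simple, then the sets
$a_{\alpha+1}\setminus a_\alpha$ converge to $x_A$. Indeed, for $U\in x_A$
the compact set $A\setminus U^*$ is contained in some $a_\alpha^*$.

Dow and Shelah showed that the boundary point determines the type. We use
the numbering of the arXiv version of \cite{DS}. As usual, $f<_xg$ means
that $\{n:f(n)<g(n)\}\in x$.

\begin{proposition}[{\cite[Corollary 3.4]{DS}}]\label{type}
Fix a $<^*$-increasing and $<^*$-unbounded sequence
$\{f_\xi:\xi<\mathfrak b\}$ of strictly increasing functions. Let $A$ be a
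simple almost clopen set of type $\kappa$. If the sequence is
$<_{x_A}$-bounded, then $\kappa=\mathfrak b$. If it is not, then
$\kappa=\mathfrak d$.
\end{proposition}

Thus two complementary simple almost clopen sets have the same type. Their
main consistency result is that the two sides can nevertheless be quite
different. Recall that a sequence of points is \emph{free} if each initial
segment and the remaining final segment have disjoint closures. It is
\emph{strongly discrete} if its points have pairwise disjoint clopen
neighborhoods.

\begin{proposition}[{\cite[Theorem 2.6]{DS}}]\label{old}
Let $\kappa<\lambda$ be uncountable and regular, and assume
$\mathfrak c\le\lambda$. Some ccc extension has a simple almost clopen set
$A$ of type $\kappa$ whose almost clopen complement contains a free
$\lambda$-sequence converging to $x_A$.
\end{proposition}

Two of the questions left open in \cite{DS} concern the limits of these
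results. Question 2.2 asks if the type can exceed $\mathfrak b$.
Question 2.5 asks if the complement $B$ of a simple almost clopen set $A$
of type $\kappa$ must retain some trace of that type. It asks whether $B$
contains a simple almost clopen set to which $x_A$ belongs, and whether
some $\kappa$ members of $\mathcal I_B$ converge to $x_A$. We answer both
questions.

\section{Dense chains and large types}

In Proposition \ref{old} the cardinal $\lambda$ is visible only along one
sequence in the complement. By Proposition \ref{type}, when
$\lambda\ne\kappa$ no $\lambda$-chain of clopen sets can exhaust the
interior of the complement. Our first theorem shows that such a chain can
still be dense in it, for every pair of cardinals.

\begin{theorem}\label{dense}
Let $\kappa$ and $\lambda$ be uncountable regular cardinals. There is a ccc
forcing extension with a simple almost clopen set $A$ of type $\kappa$
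whose almost clopen complement $B$ has the following properties.
\begin{enumerate}
\item $B$ is the closure of the union of a strictly increasing
$\lambda$-chain of clopen sets.
\item $B$ contains a strongly discrete free $\lambda$-sequence that
converges to $x_A$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the ground model, and $\lambda$ may be smaller
than $\kappa$. The case $\lambda=\omega$ is impossible, since the closure
of a strictly increasing countable union of clopen sets has many boundary
points. Clause (1) gives a negative answer to both parts of
\cite[Question 2.5]{DS}, for every uncountable regular $\kappa$.

\begin{corollary}\label{notrace}
Let $A$ and $B$ be as in Theorem \ref{dense}, with $\lambda\ne\kappa$. Then
no family of $\kappa$ infinite members of $\mathcal I_B$ converges to
$x_A$, and no simple almost clopen subset of $B$ contains $x_A$.
\end{corollary}

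The second theorem says that each alternative in Proposition \ref{type}
occurs, with any two regular values of $\mathfrak b<\mathfrak d$. The case
$\lambda<\kappa$ answers \cite[Question 2.2]{DS} positively.

\begin{theorem}\label{large}
Let $\kappa$ and $\lambda$ be distinct uncountable regular cardinals. There
is a ccc forcing extension in which
$\{\mathfrak b,\mathfrak d\}=\{\kappa,\lambda\}$ and there is a simple
almost clopen set of type $\kappa$.
\end{theorem}

Both models come from a $\kappa\times\lambda$ matrix of posets. Several
ingredients are borrowed. Matrices of this kind, and the extension of an
ultrafilter so as to preserve maximal antichains and an unbounded real, are
due to Blass and Shelah \cite{BS}; see also Canjar \cite{Can}. Brendle and
Fischer \cite{BF} used such a matrix to separate $\mathfrak b$ from
$\mathfrak s$. The use of selective ultrafilters and a rank argument to
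keep a set generic over the preceding column follows
\cite[Section 3]{DS19}. Our conditions are modeled on Hechler's tower
forcing \cite{He} and on the determined conditions of \cite{DS08,DS}.

The additional difficulty here is that the ultrafilters must increase in
both directions of the matrix, since their union is to be $x_A$. Lemma
\ref{key} deals with this. We work with the whole poset rather than with
its iterands, and this also reduces the chain condition to a
$\Delta$-system argument.

We do not obtain the two alternatives of Proposition \ref{type} in a single
model, and we do not settle Questions 2.1, 2.3 and 2.4 of \cite{DS}. The
following consequence of Aubrey's inequality
$\mathfrak r\ge\min\{\mathfrak u,\mathfrak d\}$ \cite{Au} bears on the
first two of them.

\begin{proposition}\label{rest}
If there are simple almost clopen sets of two different types, then
$\mathfrak u<\mathfrak s$. If there is one of type $\kappa<\mathfrak d$,
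then $\Nstar$ has a point of character $\kappa$.
\end{proposition}

The proofs are in the next section. We close this one with two problems.
The first is \cite[Question 2.1]{DS}. Its analogue for simple $P$-points is
the subject of \cite{BM}.

\begin{question}
Is it consistent that $\mathfrak b<\mathfrak d$ and both cardinals are
types of simple almost clopen sets?
\end{question}

\begin{question}
Can the conclusion of Corollary \ref{notrace} hold for a simple almost
clopen set of type greater than $\mathfrak b$?
\end{question}

\section{Proofs}

Fix uncountable regular $\kappa$ and $\lambda$. The letters
$\alpha,\beta,\gamma$ range over $\kappa$, and $\xi,\eta,\zeta$ range over
$\lambda$. Stronger conditions are smaller, and $P\lessdot Q$ means that
$P$ is a complete subposet of $Q$. For an ultrafilter $u$, a family $Z$ of
finite sets is \emph{$u$-positive} if every member of $u$ contains a member
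of $Z$.

Let $H^\zeta$ be Hechler's poset for adding a chain
$\{b_\eta:\eta\le\zeta\}$. A condition consists of a finite
$F\subset\zeta+1$, a height $n\in\omega$, and sets $s_\eta\subset n$ for
$\eta\in F$. An extension may enlarge $F$ and $n$. It must end-extend each
$s_\eta$, and for $\eta<\xi$ in the original $F$, each point added to
$s_\eta$ must also be added to $s_\xi$. The generic sets $b_\eta$ are
co-infinite and strictly $\subset^*$-increasing. Put
\[
R^\zeta_\alpha=H^\zeta\times
\Fn\bigl((\alpha+1)\times(\zeta+1)\times\omega_1\times\omega,\,2\bigr).
\]
These posets are ccc and form a $\lessdot$-increasing system in both
indices. We call $\{\beta\}\times\{\eta\}\times\omega_1\times\omega$ the
\emph{cell} $(\beta,\eta)$. Each cell adds $\omega_1$ Cohen reals.

We define posets $P^\zeta_\alpha$, and $P^\zeta_\alpha$-names
$\dot x^\zeta_\alpha$ for free ultrafilters, by recursion on
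$(\zeta,\alpha)$ in the lexicographic order. The extension by
$P^\zeta_\alpha$ is denoted $V^\zeta_\alpha$.

\begin{definition}\label{poset}
A condition $p\in P^\zeta_\alpha$ consists of the following data.
\begin{enumerate}
\item An element $r^p$ of $R^\zeta_\alpha$.
\item A finite $F^p\subset\alpha+1$ containing $0$, a height
$n^p\in\omega$, and sets $s^p_\beta\subset n^p$ for $\beta\in F^p$, with
$s^p_0=\emptyset$.
\item A finite set $W^p$ of pairs $(\beta,\dot U)$, where
$\beta\in F^p\cap\alpha$ and $\dot U$ is a nice $P^\zeta_\beta$-name that
every condition forces to be in $\dot x^\zeta_\beta$.
\end{enumerate}
For $\beta\le\alpha$, the condition $p\rest\beta\in P^\zeta_\beta$ has the
same height as $p$. It keeps the $R^\zeta_\beta$-part of $r^p$, the
coordinates in $F^p\cap(\beta+1)$, and the pairs $(\gamma,\dot U)\in W^p$
with $\gamma<\beta$. We put $q\le p$ if
\begin{enumerate}
\setcounter{enumi}{3}
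\item $r^q\le r^p$, $F^q\supset F^p$, $n^q\ge n^p$, $W^q\supset W^p$, and
$s^q_\beta\cap n^p=s^p_\beta$ for $\beta\in F^p$;
\item $s^q_\beta\setminus n^p\subset s^q_\gamma$ whenever $\beta<\gamma$
are in $F^p$;
\item $q\rest\beta\Vdash s^q_\gamma\setminus(s^q_\beta\cup n^p)\subset\dot U$
whenever $(\beta,\dot U)\in W^p$ and $\beta<\gamma\in F^p$.
\end{enumerate}
We let $\dot a_\beta$ name the union of the sets $s^p_\beta$ for $p$ in the
generic filter.
\end{definition}

By induction on $\alpha$, the relation $\le$ is transitive and is preserved
by restriction. Any condition can be extended by enlarging $F^p$, $W^p$ or
$n^p$, without adding points. Hence $a_0=\emptyset$, and it is forced that
\begin{equation}\label{tails}
a_\beta\subset^*a_\gamma\quad\text{and}\quad
a_\gamma\setminus a_\beta\subset^*U
\qquad(\beta<\gamma\le\alpha,\ U\in x^\zeta_\beta).
\end{equation}

Suppose that $p$ and $q$ have the same height, that $s^p_\beta=s^q_\beta$
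on $F^p\cap F^q$, and that $r^p$ and $r^q$ are compatible. Then $p$ and $q$
are compatible: take the union of the data, for which (5) and (6) are
vacuous. By the $\Delta$-system lemma, $P^\zeta_\alpha$ is ccc.

We will show that $P^\eta_\alpha\lessdot P^\zeta_\alpha$ for $\eta<\zeta$.
The name $\dot x^\zeta_\alpha$ will then be chosen so that the following
are forced.
\begin{enumerate}
\item[(A)] $\omega\setminus a_\alpha\in x^\zeta_\alpha$, and
$x^\zeta_\alpha$ includes $x^\zeta_\beta$ for $\beta<\alpha$ and
$x^\eta_\alpha$ for $\eta<\zeta$.
\item[(B)] For $\eta<\zeta$, each $x^\eta_\alpha$-positive family in
$V^\eta_\alpha$ is $x^\zeta_\alpha$-positive.
\end{enumerate}
In the next four lemmas we are at stage $(\zeta,\alpha)$. We assume (A),
(B) and the completeness of the inclusions at all earlier stages. In
particular $P^\eta_\alpha\subset P^\zeta_\alpha$ for $\eta<\zeta$, and the
two orders agree on $P^\eta_\alpha$.

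\begin{lemma}\label{amalg}
Let $\beta\le\alpha$ and $p\in P^\zeta_\alpha$, and let
$q\in P^\zeta_\beta$ extend $p\rest\beta$. Put
$\beta^*=\max(F^p\cap(\beta+1))$. Suppose that $t\subset[n^p,n^q)$, and
that $q\Vdash t\subset\dot U$ for all $(\gamma,\dot U)\in W^p$ with
$\gamma\le\beta$. Then $p$ and $q$ have a common extension $e=q\oplus_tp$
such that $e\rest\beta=q$, $F^e=F^q\cup F^p$, and
\[
s^e_\gamma=s^p_\gamma\cup(s^q_{\beta^*}\setminus n^p)\cup t
\qquad(\beta<\gamma\in F^p).
\]
In particular $P^\zeta_\beta\lessdot P^\zeta_\alpha$, and $p\rest\beta$ is
a reduction of $p$.
\end{lemma}

\begin{proof}
Let $W^e=W^q\cup W^p$, and let $r^e$ be $r^q$ together with the part of
$r^p$ in the cells with first index above $\beta$. Clearly $e\le q$. We
check (5) and (6) of $e\le p$ for $\gamma<\gamma'$ in $F^p$. If
$\gamma'\le\beta$, they follow from $q\le p\rest\beta$. If $\beta<\gamma$,
then $s^e_\gamma$ and $s^e_{\gamma'}$ agree above $n^p$. In the remaining
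case $\gamma\le\beta^*\le\beta<\gamma'$. Then
$s^e_\gamma\setminus n^p\subset s^q_{\beta^*}\setminus n^p\subset s^e_{\gamma'}$,
and
\[
s^e_{\gamma'}\setminus(s^e_\gamma\cup n^p)\subset
\bigl(s^q_{\beta^*}\setminus(s^q_\gamma\cup n^p)\bigr)\cup t .
\]
For $(\gamma,\dot U)\in W^p$, the condition $q\rest\gamma$ forces the first
set on the right into $\dot U$. This proves the lemma for $t=\emptyset$,
and with it the last assertion. For general $t$, that assertion shows that
$q\rest\gamma$ forces $t\subset\dot U$, because $q$ does.
\end{proof}

\begin{lemma}\label{infinite}
If $\beta<\alpha$, then $P^\zeta_\alpha$ forces that
$a_\alpha\setminus a_\beta$ is infinite and that $Y\setminus a_\alpha$ is
infinite for all $Y\in x^\zeta_\beta$.
\end{lemma}

\begin{proof}
Let $p$ have arbitrarily large height, with $\alpha\in F^p$ and
$(\beta,\dot Y)\in W^p$. Put $\beta^*=\max(F^p\cap\alpha)$. By (A), the
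intersection of $\omega\setminus\dot a_{\beta^*}$ with all the names in
$W^p$ is forced to be in $\dot x^\zeta_{\beta^*}$. Choose
$q\le p\rest\beta^*$ in $P^\zeta_{\beta^*}$ that forces some
$m\in[n^p,n^q)$ into this intersection. Then $m\notin s^q_{\beta^*}$, and
so $m\notin s^q_\beta$. Now $q\oplus_{\{m\}}p$ forces
$m\in\dot a_\alpha\setminus\dot a_\beta$, and $q\oplus_\emptyset p$ forces
$m\in\dot Y\setminus\dot a_\alpha$.
\end{proof}

The next lemma turns a problem about $P^\eta_\alpha$-names into a problem
about finite sets at a level $\beta<\alpha$. It applies equally to
successor and limit $\alpha$.

\begin{lemma}\label{key}
Let $\eta<\zeta$ and $\alpha>0$. Let $p\in P^\zeta_\alpha$ with
$\alpha\in F^p$, and put $\beta=\max(F^p\cap\alpha)$. Let
$G\subset P^\zeta_\beta$ be generic with $p\rest\beta\in G$, and let
$Y_p\in x^\zeta_\beta$ be the intersection of the values of the names in
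$W^p$. In $V^\eta_\beta$ there are a set $Q\subset P^\eta_\alpha$ and an
assignment of finite sets $t(q)$ to the $q\in Q$ with the following
properties.
\begin{enumerate}
\item[(a)] If $q\in Q$, then $q\rest\beta\in G$ and
$q\Vdash t(q)\cup(\dot a_\beta\setminus n^p)\subset\dot a_\alpha$.
\item[(b)] If $D\in V$ is dense in $P^\eta_\alpha$ and
$U\in x^\eta_\beta$, then $t(q)\subset U$ for some $q\in Q\cap D$.
\item[(c)] If $q\in Q$, $t(q)\subset Y_p$ and $d_0\in G$, then $p$, $q$ and
$d_0$ have a common extension in $P^\zeta_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $p^-\in P^\eta_\alpha$ as follows. It has height $n^p$, the
coordinates $0,\beta,\alpha$ with the same finite sets as $p$, and
$W^{p^-}=\emptyset$. Its $r$-part is the part of $r^p$ in the cells
$(\gamma,\xi)$ with $\gamma>\beta$ and $\xi\le\eta$. Note that
$p^-\rest\beta\in G$. Put
\[
Q=\{q\in P^\eta_\alpha: q\le p^-,\ q\rest\beta\in G\},\qquad
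t(q)=s^q_\alpha\setminus(s^q_\beta\cup n^p).
\]
Clause (a) follows from (5).

For (b), choose a nice $P^\eta_\beta$-name $\dot U$ for $U$ that every
condition forces into $\dot x^\eta_\beta$. Let $p'$ be $p^-$ with
$(\beta,\dot U)$ added, so that $p'\rest\beta=p^-\rest\beta$. By Lemma
\ref{amalg}, the set $\{q\rest\beta: q\in D,\ q\le p'\}$ is dense below
$p^-\rest\beta$ in $P^\eta_\beta$. It therefore meets $G$. For the
corresponding $q$, clause (6) gives $t(q)\subset U$.

For (c), choose $d\in G$ below $d_0$, $p\rest\beta$ and $q\rest\beta$ that
forces $t(q)$ into every name in $W^p$. Form $e=d\oplus_\emptyset q$ and
$e'=d\oplus_{t(q)}p$ in $P^\zeta_\alpha$. Both restrict to $d$, and
$\alpha$ is the only coordinate of $e'$ above $\beta$. Since $q\le p^-$,
\[
s^e_\alpha=s^q_\alpha\cup(s^d_\beta\setminus n^q)
=s^p_\alpha\cup(s^d_\beta\setminus n^p)\cup t(q)=s^{e'}_\alpha .
\]
In the cells with first index above $\beta$, the condition $r^q$ extends
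$r^p$ when the second index is at most $\eta$, and is empty otherwise. So
$r^e$ and $r^{e'}$ are compatible. Hence $e$ and $e'$ are compatible.
\end{proof}

\begin{lemma}\label{complete}
If $\eta<\zeta$, then $P^\eta_\alpha\lessdot P^\zeta_\alpha$.
\end{lemma}

\begin{proof}
For $\alpha=0$ this amounts to $R^\eta_0\lessdot R^\zeta_0$. Let
$\alpha>0$, let $D$ be dense in $P^\eta_\alpha$, and let
$p\in P^\zeta_\alpha$ with $\alpha\in F^p$. Apply Lemma \ref{key}. By (b),
the family $\{t(q):q\in Q\cap D\}$ is $x^\eta_\beta$-positive. By (B) at
stage $(\zeta,\beta)$, one of its members is contained in $Y_p$. By (c),
$p$ is compatible with an element of $D$. Thus $D$ is predense in
$P^\zeta_\alpha$.

It remains to show that incompatibility is preserved. For
$p\in P^\eta_\alpha$, let $D_p$ be the open set of those
$d\in P^\eta_\alpha$ that either extend $p$ or are incompatible with $p$ in
$P^\zeta_\alpha$. We check that $D_p$ is dense. Start with any $d_0$. We
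may assume $F^{d_0}\supset F^p$, $W^{d_0}\supset W^p$ and
$n^{d_0}\ge n^p$. Choose $d\le d_0$ so that $r^d$ extends or is
incompatible with $r^p$, and $d$ decides $\dot U\cap n^{d_0}$ for each name
$\dot U$ in $W^p$.

Suppose that $d$ and $p$ have a common extension $e\in P^\zeta_\alpha$.
Then (4) and (5) hold for $d$ and $p$, because they hold for $e$ and $p$.
Consider an instance of (6), given by $(\beta,\dot U)\in W^p$ and a point
$m$. If $m\ge n^{d_0}$, it holds because $d\le d_0$. If $m<n^{d_0}$, it
holds because $d\rest\beta$ decides $m\in\dot U$ and $e\rest\beta$ forces
it. Hence $d\le p$, and so $d\in D_p$.

Finally, let $p,p'\in P^\eta_\alpha$ have a common extension in
$P^\zeta_\alpha$. That extension is compatible with some
$d\in D_p\cap D_{p'}$, and then $d$ extends both $p$ and $p'$.
\end{proof}

Suppose now that the recursion has been completed, and let $P$ be the union
of all the $P^\zeta_\alpha$. Each $P^\zeta_\alpha$ is a complete subposet
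of $P$, and the same $\Delta$-system argument shows that $P$ is ccc. Since
$\kappa$ and $\lambda$ are uncountable and regular, every real in the
extension by $P$ belongs to some $V^\zeta_\alpha$. By (A),
$x=\bigcup_{\zeta,\alpha}x^\zeta_\alpha$ is an ultrafilter there.

\begin{lemma}\label{clopen}
$P$ forces that the closure $A$ of $\bigcup_{\alpha<\kappa}a_\alpha^*$ is a
simple almost clopen set of type $\kappa$, and that $x_A=x$.
\end{lemma}

\begin{proof}
By \eqref{tails} and Lemma \ref{infinite}, the chain is strictly increasing
and $x\in A$. Also, by \eqref{tails},
\begin{equation}\label{outside}
(X\setminus a_\beta)^*\cap A=\emptyset\quad\text{whenever }
X\in V^\zeta_\beta\text{ and }X\notin x .
\end{equation}
Every point other than $x$ lies in some such $X^*$. It therefore lies
either in $a_\beta^*$ or outside $A$, and is not a boundary point of $A$.

If $U\in x^\zeta_\beta$, split $U\setminus a_\beta$ into two infinite sets
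in $V^\zeta_\beta$. One of them is not in $x$, so
$U^*\not\subset A$ by \eqref{outside}. Thus $x$ is the unique boundary
point of $A$. It follows that each $X\in\mathcal I_A$ is outside $x$, and
\eqref{outside} then gives $X\subset^*a_\beta$ for some $\beta$.
\end{proof}

The two theorems differ only in the choice of the ultrafilters. We take the
shorter argument first.

\begin{proof}[Proof of Theorem \ref{large}]
Let $c_\zeta$ be the increasing enumeration of the first Cohen subset of
$\omega$ added by the cell $(0,\zeta)$. We consider sets $Z$ of pairs
$(t,k)$, where $t\subset\omega$ is finite and non-empty and $k\in\omega$.
Such a set is called $u$-positive if its family of first coordinates is.
Put
\[
Z[c_\zeta]=\{t:(t,k)\in Z\text{ for some }k\le c_\zeta(\min t)\}.
\]
We choose the ultrafilters to satisfy (A), (B) and the following.
\begin{enumerate}
\item[(C)] If $\eta<\zeta$ and $Z\in V^\eta_\alpha$ is
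$x^\eta_\alpha$-positive, then $Z[c_\zeta]$ is $x^\zeta_\alpha$-positive.
\end{enumerate}
Taking $k=0$ throughout shows that (C) implies (B). Applied to families of
singletons, (B) gives $x^\eta_\alpha\subset x^\zeta_\alpha$.

For $\zeta=0$ only (A) is required, and Lemma \ref{infinite} provides it.
Let $\zeta>0$. Let $\mathcal Y$ be the cofinite filter if $\alpha=0$, and
$\bigcup_{\gamma<\alpha}x^\zeta_\gamma$ if $\alpha>0$.

\begin{claim}\label{cl1}
It is forced that if $\eta<\zeta$ and $Z\in V^\eta_\alpha$ is
$x^\eta_\alpha$-positive, then each $Y\in\mathcal Y$ contains a member of
$Z[c_\zeta]$.
\end{claim}

Suppose first that $\alpha=0$. Then $c_\zeta$ is Cohen generic over
$V^\eta_0$. Given a Cohen condition with domain $n$, choose $(t,k)\in Z$
with $t\subset Y\setminus n$, and extend the condition by zeros up to $k$.
The extension forces $c_\zeta(\min t)\ge k$.

Now let $\alpha>0$. Let $\dot Z$ be a $P^\eta_\alpha$-name for a positive
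set, and let $p$ be a condition with $\alpha\in F^p$ and
$(\gamma,\dot Y)\in W^p$. Apply Lemma \ref{key}, and define in
$V^\eta_\beta$
\[
Z'=\{(t(q)\cup t,k): q\in Q,\ q\Vdash(t,k)\in\dot Z\}.
\]
Let $U\in x^\eta_\beta$, with a name $\dot U$ forced to be in
$\dot x^\eta_\beta$. Since $x^\eta_\beta\subset x^\eta_\alpha$, densely many
$q$ force, for some particular $(t,k)$, that $(t,k)\in\dot Z$ and
$t\subset\dot U$. So $Z'$ is $x^\eta_\beta$-positive, by (a) and (b).

By (C) at stage $(\zeta,\beta)$, there are $q$, $t$ and $k$ as in the
definition of $Z'$ such that $t(q)\cup t\subset Y_p$ and
\[
k\le c_\zeta(\min(t(q)\cup t))\le c_\zeta(\min t).
\]
Choose $d_0\in G$ that forces this inequality and $t\subset\dot Y$. By (c),
an extension of $p$ forces that $t\subset\dot Y$ and
$t\in\dot Z[\dot c_\zeta]$. This proves the claim.

Work in $V^\zeta_\alpha$. Call $T\subset\omega$ \emph{small} if it contains
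no member of $Z[c_\zeta]$, for some $\eta<\zeta$ and some
$x^\eta_\alpha$-positive $Z\in V^\eta_\alpha$. We show that no
$Y\in\mathcal Y$ is covered by finitely many small sets
$T_1,\dots,T_\ell$. Let $Z_1,\dots,Z_\ell$ witness their smallness. By (B)
at earlier stages, we may use one $\eta$ for all of them.

Let $Z$ be the set of pairs $(t,k)$ with the following property: whenever
$t=t_1\cup\dots\cup t_\ell$, there are $i$ and $(t',k')\in Z_i$ with
$t'\subset t_i$ and $k'\le k$. If $U\in x^\eta_\alpha$ contained no first
coordinate of $Z$, then K\"onig's lemma in $V^\eta_\alpha$ would partition
$U$ into sets $U_1,\dots,U_\ell$, with $U_i$ containing no first coordinate
of $Z_i$. This is impossible, as some $U_i$ is in $x^\eta_\alpha$. So $Z$
is positive.

By Claim \ref{cl1} there is $(t,k)\in Z$ with $t\subset Y$ and
$k\le c_\zeta(\min t)$. If the $T_i$ cover $Y$, we obtain $(t',k')\in Z_i$
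with $t'\subset t\cap T_i$ and $k'\le c_\zeta(\min t')$. This contradicts
the choice of $Z_i$. Hence some ultrafilter $x^\zeta_\alpha$ includes
$\mathcal Y$ and has no small member. It satisfies (C), and therefore (B)
and (A). This completes the recursion.

Lemma \ref{clopen} gives a simple almost clopen set of type $\kappa$ with
boundary point $x$. For $g\in\omega^\omega\cap V^\eta_\alpha$, apply (C) to
$\{(\{m\},g(m)+1):m\in\omega\}$. We get $g<_xc_\zeta$ for all
$\zeta>\eta$. Thus $\{c_\zeta:\zeta<\lambda\}$ is $<_x$-cofinal, and every
set of fewer than $\lambda$ functions is $<_x$-bounded. In particular
$\mathfrak b\le\lambda\le\mathfrak d$.

If $\lambda<\kappa$, then $\kappa\ne\mathfrak b$. By Proposition
\ref{type}, $\kappa=\mathfrak d$ and some $\mathfrak b$ functions are
$<_x$-unbounded. Hence $\mathfrak b=\lambda$.

If $\kappa<\lambda$, then $\kappa\neq\mathfrak d$, so $\kappa=\mathfrak b$.
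To bound $\mathfrak d$ we argue as in \cite[Lemma 3.3]{DS}. Let
$h_\alpha(n)$ be the least element of $a_{\alpha+1}\setminus a_\alpha$
above $n$. Given an increasing $g$, choose $\zeta$ with $g<_xc_\zeta$, and
then $\alpha$ such that $g<c_\zeta$ almost everywhere on
$a_{\alpha+1}\setminus a_\alpha$. Then $g<^*c_\zeta\circ h_\alpha$. Hence
$\mathfrak d=\lambda$.
\end{proof}

For Theorem \ref{dense} we need two facts about selective ultrafilters.
Recall that $u$ is \emph{selective} if for every sequence
$\{U_k:k\in\omega\}\subset u$ there is $U\in u$ such that $n\in U_k$
whenever $k<n$ are both in $U$. The first fact is well known.

\begin{lemma}\label{cohen}
After adding $\omega_1$ Cohen reals, every free filter of the ground model
extends to a selective ultrafilter.
\end{lemma}

\begin{proof}
Let $M_i$ be the extension by the first $i$ Cohen sets, and let $c$ be the
next one. Suppose that $u_i$ is a free ultrafilter of $M_i$. For a sequence
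$\vec U\in M_i$ of members of $u_i$, put
\[
\Delta(\vec U)=\{n\in c: n\in U_k\text{ for all }k\in c\cap n\}.
\]
These sets are closed under finite intersections. By genericity each has
infinite intersection with every member of $u_i$. Let $u_{i+1}$ be a free
ultrafilter of $M_{i+1}$ that includes $u_i$ and all these sets. At
countable limits, extend the union to an ultrafilter. Choosing names for
the $u_i$ in the ground model makes this recursion possible. Every
countable sequence of reals lies in some $M_i$, so
$\bigcup_{i<\omega_1}u_i$ is selective.
\end{proof}

Given an ultrafilter $u$ and a set $a\subset\omega$, call
$f\in\omega^\omega$ \emph{$(u,a)$-admissible} if $f$ is not constant on any
member of $u$ and $\{n:f(n)\notin a\cup\{n\}\}\in u$.

\begin{lemma}\label{rank}
Let $M\subset N$ be transitive models of ZFC. Let $u$ be a selective
ultrafilter of $M$, and let $v\supset u$ be an ultrafilter of $N$. Let
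$a\in M$ and $b\in N$ be subsets of $\omega$ such that $f^{-1}[b]\in v$ for
all $(u,a)$-admissible $f\in M$. Let $\ell\ge0$, and let
$Z\in M$ be a subset of $[\omega]^{<\omega}\times\omega^\ell$ satisfying
\begin{enumerate}
\item[$(*)$] for all $U\in u$ and $k\in\omega$ there is $(t,\vec m)\in Z$
with $t\subset U$ and $m_i\notin t\cup a\cup k$ for all $i<\ell$.
\end{enumerate}
Then for each $Y\in v$ there is $(t,\vec m)\in Z$ with $t\subset Y$ and
$m_i\in b$ for all $i<\ell$.
\end{lemma}

\begin{proof}
Work first in $M$. Call a finite set $s$ \emph{terminal} if
$s=\{k\}\cup t$, where $k$ is below every element of $t$ and, for some
$(t,\vec m)\in Z$, each $m_i$ is greater than $k$ and outside $t\cup a$.
Fix such an $\vec m(s)$ for each terminal $s$. By $(*)$, every member of
$u$ contains a terminal set.

Give the terminal sets rank $0$. Give any other finite $s$ the least rank
$\rho$, if there is one, such that $s\cup\{n\}$ has rank less than $\rho$
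for $u$-almost all $n$. If $s$ has no rank, then $s\cup\{n\}$ has no rank
for $u$-almost all $n$. So if $\emptyset$ had no rank, selectivity would
give a member of $u$ none of whose finite subsets has a rank. This is
impossible. Hence there is a tree of finite sets, ordered by end-extension
and rooted at $\emptyset$, along which the rank decreases. Its leaves are
terminal, and each other node $s$ has the successor $s\cup\{n\}$ for
$u$-almost all $n$.

Extend $m_i(s)$ from the leaves to the whole tree by recursion on rank,
letting $m_i(s)$ be the $u$-limit of $m_i(s\cup\{n\})$ in
$\omega\cup\{\infty\}$. A finite value $m_i(s)$ equals $m_i(s')$ for some
leaf $s'$ end-extending $s$. It is therefore outside $s\cup a$, and greater
than $\min s$ if $s\ne\emptyset$. It follows that $m_i(\emptyset)=\infty$.

Now work in $N$. We climb the tree from $\emptyset$, maintaining
$s\subset Y$ and $m_i(s)\in b\cup\{\infty\}$ for all $i<\ell$. Suppose that
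$s$ is not a leaf, and fix $i$. If $m_i(s\cup\{n\})=m_i(s)$ for $u$-almost
all $n$, these $n$ maintain the requirement for $i$. Otherwise
$m_i(s)=\infty$, and $n\mapsto m_i(s\cup\{n\})$ agrees on a member of $u$
with an admissible function. Its value is then in $b$ for $v$-almost all
$n$. So $v$-almost every $n$ maintains all the requirements. As ranks
decrease we reach a leaf, and this leaf gives the desired pair.
\end{proof}

The hypothesis on $b$ is not used when $\ell=0$. In that case the lemma
says that $u$-positive families of $M$ remain $v$-positive.

\begin{proof}[Proof of Theorem \ref{dense}]
We choose the ultrafilters to satisfy (A) and the following.
\begin{enumerate}
\item[(D)] $x^\zeta_\alpha$ is selective in $V^\zeta_\alpha$ and contains
$\omega\setminus b_\zeta$. If $\eta<\zeta$ and $f\in V^\eta_\alpha$ is
$(x^\eta_\alpha,a_\alpha)$-admissible, then
$f^{-1}[b_\zeta]\in x^\zeta_\alpha$.
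\end{enumerate}
Then (B) holds by Lemma \ref{rank} with $\ell=0$. At stage
$(\zeta,\alpha)$, let $\mathcal F$ be the family of all sets that (A) and
(D) require to be in $x^\zeta_\alpha$.

\begin{claim}\label{cl2}
$P^\zeta_\alpha$ forces that all finite intersections from $\mathcal F$ are
infinite.
\end{claim}

For $\zeta=0$ this follows from Lemma \ref{infinite} and the fact that
$b_0$ is co-infinite. Let $\zeta>0$. The ultrafilters already chosen
increase in both indices, and a function that is admissible for
$x^\eta_\alpha$ remains so as $\eta$ increases. So it is enough to prove
the following. Let $\eta<\zeta$, and let $\dot S$ and $\dot f_i$ $(i<\ell)$
be $P^\eta_\alpha$-names for a member of $x^\eta_\alpha$ and for admissible
functions. Let $\dot Y$ name $\omega\setminus b_\zeta$ if $\alpha=0$, and a
member of some $x^\zeta_\gamma$ with $\gamma<\alpha$ if $\alpha>0$. Then
densely many conditions force that
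\begin{equation}\label{goal}
\text{there is }n\in\dot S\cap\dot Y\text{ with }
\dot f_i(n)\in\dot b_\zeta\text{ for all }i<\ell .
\end{equation}
Here $\dot S$ accounts for $\omega\setminus a_\alpha$ and for any cofinite
set. When $\alpha>0$, the name $\dot Y$ accounts for
$\omega\setminus b_\zeta\in x^\zeta_0$.

Suppose that $\alpha=0$, so that the forcing is equivalent to $R^\zeta_0$.
Take a condition whose $H^\zeta$-part has height $n_0$ and has $\eta$ and
$\zeta$ among its coordinates. Extend its restriction to $R^\eta_0$ so as
to force, for particular $n,m_i\ge n_0$ below the new height, that
$n\in\dot S\setminus\dot b_\eta$ and $\dot f_i(n)=m_i\ne n$. This is
possible by admissibility, since $\omega\setminus b_\eta\in x^\eta_0$. Add
the new points of $s_\eta$ to $s_\xi$ for each coordinate $\xi>\eta$ of the
original condition. Also add the points $m_i$ to $s_\zeta$, which is
allowed because $\zeta$ is the top coordinate. The resulting extension
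forces $n\notin\dot b_\zeta$, and so it forces \eqref{goal}.

Now let $\alpha>0$. Take $p$ with $\alpha\in F^p$ and
$(\gamma,\dot Y)\in W^p$, and apply Lemma \ref{key}. In $V^\eta_\beta$, let
$Z$ be the set of pairs $(t(q)\cup\{n\},\vec m)$ such that $q\in Q$ and
\[
q\Vdash n\in\dot S\text{ and }\dot f_i(n)=m_i\text{ for all }i<\ell .
\]
We verify $(*)$ for $u=x^\eta_\beta$ and $a=a_\beta$. Let $U\in u$, with a
name $\dot U$ forced to be in $\dot x^\eta_\beta$, and let $k\ge n^p$. By
admissibility, densely many $q\in P^\eta_\alpha$ force, for particular $n$
and $\vec m$, that
\[
n\in\dot U\cap\dot S\quad\text{and}\quad
\dot f_i(n)=m_i\notin\dot a_\alpha\cup\{n\}\cup k\quad(i<\ell).
\]
By (b), some such $q\in Q$ has $t(q)\subset U$. By (a), $n\in U$ and no
$m_i$ is in $t(q)\cup a_\beta$. This gives $(*)$.

By (D) at the earlier stages, Lemma \ref{rank} applies with
$M=V^\eta_\beta$, $N=V^\zeta_\beta$, $v=x^\zeta_\beta$ and $b=b_\zeta$. It
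yields $q$, $n$ and $\vec m$ as in the definition of $Z$, with
$t(q)\cup\{n\}\subset Y_p$ and all $m_i\in b_\zeta$. Choose $d_0\in G$
forcing that $n\in\dot Y$ and all $m_i\in\dot b_\zeta$. By (c), an
extension of $p$ forces \eqref{goal}. This proves the claim.

The cell $(\alpha,\zeta)$ plays no role in the sets $W^p$ or in (5) and
(6). So $P^\zeta_\alpha$ is the product of the Cohen forcing on this cell
with the poset of conditions that do not use it. The family $\mathcal F$
lies in the extension by the latter poset. By Claim \ref{cl2} and Lemma
\ref{cohen}, it extends to a selective ultrafilter $x^\zeta_\alpha$ of
$V^\zeta_\alpha$. This completes the recursion.

Let $A$ be the set given by Lemma \ref{clopen}, and let $B$ be its almost
clopen complement. We note that
\begin{equation}\label{meet}
\text{if $\eta<\zeta$ and $c\in V^\eta_\alpha$ is infinite and disjoint
from $a_\alpha$, then $|c\cap b_\zeta|=\aleph_0$.}
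\end{equation}
Indeed, the function sending $n$ to the least element of $c$ above $n$ is
finite-to-one and admissible, so (D) applies to it.

Since $b_\zeta\in V^\zeta_0$, $b_\zeta\notin x$ and $a_0=\emptyset$,
\eqref{outside} shows that $b_\zeta^*$ is disjoint from $A$. Conversely,
suppose that $c$ is infinite and $c^*\cap A=\emptyset$. Choose $\eta$ and
$\alpha$ with $c\in V^\eta_\alpha$. Then $c\cap a_\alpha$ is finite, so
$c^*$ meets $b_{\eta+1}^*$ by \eqref{meet}. Thus
$\bigcup_{\zeta<\lambda}b_\zeta^*$ is dense in $\Nstar\setminus A$, and its
closure is $B$. This is (1).

For (2), fix $\eta$. If $U\in x^\eta_\alpha$, then
$U\setminus(a_\alpha\cup b_\eta)$ is in $x^\eta_\alpha$, so it has infinite
intersection with $b_{\eta+1}$ by \eqref{meet}. Hence there is a point
$y_\eta\in(b_{\eta+1}\setminus b_\eta)^*$ that includes
$\bigcup_{\alpha<\kappa}x^\eta_\alpha$. These clopen sets are pairwise
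disjoint, and $y_\eta\in b_\zeta^*$ exactly when $\eta<\zeta$. So
$\{y_\eta:\eta<\lambda\}$ is a strongly discrete free sequence in $B$. Each
member of $x$ belongs to $y_\eta$ for all large $\eta$, so the sequence
converges to $x=x_A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{notrace}]
Let $\{b_\zeta^*:\zeta<\lambda\}$ be the dense chain. Suppose that a family
$\mathcal C$ of $\kappa$ infinite members of $\mathcal I_B$ converges to
$x_A$. Let $\mathcal C_\zeta$ be the set of $c\in\mathcal C$ for which
$c\cap b_\zeta$ is infinite. Since $x_A$ is not interior to $B$, we have
$b_\zeta\notin x_A$, and so $|\mathcal C_\zeta|<\kappa$. The sets
$\mathcal C_\zeta$ increase with $\zeta$, and by density their union is
$\mathcal C$. If $\lambda<\kappa$, this contradicts the regularity of
$\kappa$. If $\lambda>\kappa$, then some $\mathcal C_\zeta$ is all of
$\mathcal C$, which is again a contradiction.

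Suppose that $B'\subset B$ is a simple almost clopen set containing $x_A$.
Then $x_A$ is the boundary point of $B'$, so $B'$ has type $\kappa$ by
Proposition \ref{type}. The successive differences of a cofinal chain in
$\mathcal I_{B'}$ form a family of the kind just excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rest}]
A simple almost clopen set of type $\kappa$ provides a converging family of
size $\kappa$. No set splits all of its members, so
$\mathfrak r\le\kappa$. Given fewer than $\kappa$ sets, some member of the
family is split by none of them, so $\kappa\le\mathfrak s$. If two types
occur, then $\mathfrak r<\mathfrak s\le\mathfrak d$, and Aubrey's
inequality gives $\mathfrak u=\mathfrak r<\mathfrak s$. If
$\kappa<\mathfrak d$, then $\kappa=\mathfrak b\le\mathfrak r\le\kappa$ by
Proposition \ref{type}, and the same inequality gives
$\mathfrak u=\kappa$.
\end{proof}

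\end{document}
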